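\documentclass[reqno,12pt]{amsart}
\usepackage[hmargin=30mm,top=28mm,bottom=28mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{hypZ}{Hypothesis Z}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bk}{\bm{k}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bt}{\bm{\theta}}

\begin{document}
\title[$\Omega$-bounds with the optimal exponent]{$\Omega$-bounds with the optimal exponent for the partial sums of modified Dirichlet characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a completely multiplicative function that differs from a primitive Dirichlet character exactly on a finite set $S$ of primes, with $|f(p)|=1$ for $p\in S$. With no further assumption on these values, we prove that
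$\sum_{n\leq x}f(n)=\Omega\big((\log x)^{|S|}\exp(-(\log\log x)^{\epsilon})\big)$ for every $\epsilon>0$.
The exponent $|S|$ is best possible and replaces the exponent $(|S|-3)/2$ of Aymone, Chaves and Ramos. Thus a conjecture of Klurman, Mangerel, Pohoata and Ter\"av\"ainen holds up to a factor $(\log x)^{o(1)}$. The proof constructs rational points whose orbits under multiplication by the primes of $S$ correlate with $f$, using many primes $\ell$ for which $\ell-1$ divides a common number.
\end{abstract}

\maketitle

\section{Introduction.}

This paper is about $\Omega$-bounds\footnote{For a positive function $G$, we write $F(x)=\Omega(G(x))$ when $\limsup_{x\to\infty}|F(x)|/G(x)>0$.} for the partial sums of modified Dirichlet characters. Let $\chi$ be a Dirichlet character and $S$ a finite, non-empty set of primes. A completely multiplicative $f$ is a \emph{modification of $\chi$ with modification set $S$} if $f(p)=\chi(p)$ for $p\notin S$, while $f(p)\neq\chi(p)$ and $|f(p)|\leq 1$ for $p\in S$.

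Interest in these functions comes from the Erd\H{o}s discrepancy problem. Tao \cite{tao} proved that a completely multiplicative function of modulus $1$ has unbounded partial sums, and modified characters show how slowly such sums can grow: for non-principal $\chi$,
\begin{equation}\label{eq upper}
\sum_{n\leq x}f(n)\ll(\log x)^{|S|}.
\end{equation}

Suppose that $\chi$ is primitive and that $|f(p)|=1$ on $S$. Borwein, Choi and Coons \cite{bcc} obtained $\Omega(\log x)$ in examples with $|S|=1$. Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{kmpt} proved the same bound for every $S$, and conjectured that the partial sums are $\Omega((\log x)^{|S|})$. The need for primitivity was pointed out by Aymone \cite{aymone}. He also proved the bound $\Omega((\log x)^{N_0})$, where $N_0$ is the order of the pole at the origin of the Dirichlet series of $f$. This settles the conjecture when $\chi$ is odd and $f(p)=1$ throughout $S$, but $N_0=0$ as soon as $f(p)\neq1$ throughout $S$. For arbitrary values, Aymone, Chaves and Ramos \cite{acr} used Plancherel's identity to obtain $\Omega((\log x)^{(|S|-3)/2})$.

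We reach the conjectured exponent for every $f$.

\begin{theorem}\label{thm main}
Let $f$ be a modification of a primitive Dirichlet character with modification set $S$, and suppose that $|f(p)|=1$ for all $p\in S$. Then, for every $\epsilon>0$,
$$\sum_{n\leq x}f(n)=\Omega\left(\frac{(\log x)^{|S|}}{\exp((\log\log x)^{\epsilon})}\right).$$
In particular, the partial sums are $\Omega((\log x)^{|S|-\epsilon})$.
\end{theorem}

By \eqref{eq upper}, the exponent $|S|$ cannot be increased. The values $f(p)$, $p\in S$, need not be roots of unity, and no Diophantine condition is imposed on them. The proof uses:
\begin{itemize}
\item Gauss sums and M\"obius inversion, to pass to an exponential sum over the integers composed of primes of $S$;
\item a quantitative form of Kronecker's approximation theorem;
\item Prachar's method for finding integers with many divisors of the form $\ell-1$, with $\ell$ prime;
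\item Gallagher's prime number theorem, the large sieve and an upper bound sieve.
\end{itemize}

The main idea is the following. Suppose that $q$ is prime and that very many primes $\ell$ satisfy $\ell-1\mid qr$. Modulo a suitable product of them, the numbers $p^r$, $p\in S$, generate a group of order only $q$. The modulus is so large that an orbit of this group on the circle can be placed almost at will. One integer $r$ can serve many primes $q$, and by adding the corresponding points we imitate a character whose order is the product of all these $q$. That product is far larger than $r$, and the loss in the argument is governed by $r$.

A zero-free half-plane gives a smaller loss, and a bound at every scale.

\begin{hypZ}
There is $0<\eta\leq 1/2$ such that, for all positive integers $a$ and $n$, the Dedekind zeta function of $\QQ(e^{2\pi i/n},a^{1/n})$ has no zero with real part greater than $1-\eta$.
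\end{hypZ}

\begin{theorem}\label{thm second}
Let $f$ be as in Theorem \ref{thm main} and assume Hypothesis Z. There is $C>0$ such that, for all large $x$,
$$\max_{y\leq x}\Big|\sum_{n\leq y}f(n)\Big|\geq\frac{(\log x)^{|S|}}{(\log\log x)^{C\log\log\log\log x}}.$$
\end{theorem}

Hypothesis Z follows from the Generalized Riemann Hypothesis. It also follows from Theorem 1.2 of the recent preprint \cite{openai}, which asserts that the finite-order Hecke $L$-functions of cyclotomic fields containing the $12$th roots of unity have no zero with real part greater than $1-10^{-6}$. Indeed, if $F$ is one of the fields above and $F'=F(e^{2\pi i/12})$, then $\zeta_{F'}$ is a product of such $L$-functions and $\zeta_{F'}/\zeta_F$ is entire. We have not checked that preprint, so we keep the hypothesis in the statement. Theorem \ref{thm main} depends only on classical results.

We do not prove the conjecture of \cite{kmpt} in its exact form. Section \ref{sec remark} shows that our method cannot remove the last factor in general unless Furstenberg's $\times p,\times q$ conjecture is false.

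Section \ref{sec notation} fixes the notation. Section \ref{sec reduction} reduces both theorems to an approximation problem, and Section \ref{sec orbits} solves that problem given a supply of suitable primes. The primes are found in Section \ref{sec primes} for Theorem \ref{thm main}, and in Section \ref{sec conditional} for Theorem \ref{thm second}.

\section{Notation}\label{sec notation}

\subsection{Recurring symbols}
The letters $p$, $q$ and $\ell$ denote primes, and bold letters denote vectors. The conductor of $\chi$ is $q_\chi$. We put $e(y)=e^{2\pi iy}$, $\TT=\mathbb{R}/\ZZ$, and
$$S=\{p_1,\dots,p_s\},\qquad P=p_1\cdots p_s,\qquad f(p_i)=e(\theta_i),\qquad \bt=(\theta_1,\dots,\theta_s)\in\TT^s,$$
$$M(x)=\sum_{n\leq x}f(n),\qquad M^*(x)=\max_{y\leq x}|M(y)|.$$
The distance from $y$ to the nearest integer is $\|y\|$. For $\bm{y}\in\TT^n$ and $\bk\in\ZZ^n$ we write $\|\bm{y}\|=\sum_i\|y_i\|$ and $|\bk|=\max_i|k_i|$. The essential supremum of $|\phi|$ on $\TT$ is $\|\phi\|_\infty$.

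For $\bk\in\ZZ^s$ let $\bp^{\bk}=p_1^{k_1}\cdots p_s^{k_s}$. If $(m,P)=1$, this is a well defined residue modulo $m$, and it acts on $m^{-1}\ZZ/\ZZ$. We set
$$\Lambda(m)=\{\bk\in\ZZ^s:\bp^{\bk}\equiv1\pmod m\}.$$
A \emph{lattice} is a subgroup $\Delta\subset\ZZ^s$ of finite index. Its annihilator is the finite group
$$\Delta^\perp=\{\bb\in\TT^s:\bb\cdot\bk=0\text{ for all }\bk\in\Delta\}.$$
By duality, the vectors that annihilate $\Delta^\perp$ are exactly those of $\Delta$, and $(\Delta_1\cap\Delta_2)^\perp=\Delta_1^\perp+\Delta_2^\perp$.

\subsection{Asymptotic notation}
The symbols $O$, $o$, $\ll$ and $\gg$ have their usual meaning. Constants may depend on $f$ and $\chi$ unless they are called absolute. In Section \ref{sec conditional} they may also depend on $\eta$.

\section{Reduction of the main theorem}\label{sec reduction}

From now on $f$ is as in Theorem \ref{thm main}. We have $f=h*\chi$, where $h$ is multiplicative, is supported on the integers composed of primes of $S$, and
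$$h(p^\nu)=f(p)^\nu\big(1-\chi(p)\overline{f(p)}\big)\qquad(p\in S,\ \nu\geq1).$$
This gives \eqref{eq upper} and $\sum_d|h(d)|/d<\infty$. If $q_\chi=1$, then $M(x)/x$ tends to $\prod_{p\in S}(p-1)/(p-f(p))\neq0$ and there is nothing to prove. So we assume that $q_\chi>1$.

\subsection{The Fourier series of the partial sums}
Let $b(n)=\overline{\chi}(n)$ if $(n,P)=1$, and $b(n)=0$ otherwise. This function is periodic and completely multiplicative on $\ZZ$. By periodicity,
$$\sum_{n\neq0}\frac{b(n)}{n}e(ny)$$
is the Fourier series of a finite linear combination $B(y)$ of translates of the sawtooth function. In particular, $B$ has bounded variation. For an integer $N\geq1$ and a function $\phi$ on $\TT$, put
$$\Sigma_N\phi(y)=\sum_{0\leq k_1,\dots,k_s<N}e(-\bt\cdot\bk)\,\phi(\bp^{\bk}y).$$

\begin{lemma}\label{lem fourier}
There is a constant $C_0$ such that $\|\Sigma_NB\|_\infty\ll M^*(\exp(C_0N))+N^{s-1}$.
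\end{lemma}

\begin{proof}
Let $W=q_\chi P^N$. Since $\sum_d|h(d)|/d<\infty$, the function $f$ is a limit in mean of periodic functions, so we may define
$$f_W(n)=\lim_{T\to\infty}\frac1T\sum_{0\leq t<T}f(Wt+n),\qquad \Phi(y)=\sum_{1\leq n\leq Wy}f_W(n)\quad(0\leq y<1).$$

We first bound $\Phi$. Let $p_i^{\nu_i}$ be the least power of $p_i$ exceeding $W$, and let $V=q_\chi\prod_ip_i^{\nu_i}$. Suppose that $n\equiv n'\pmod V$ are positive integers and that no $p_i^{\nu_i}$ divides $n$. Then each $p_i$ divides $n$ and $n'$ to the same power, and the cofactors are congruent modulo $q_\chi$. Hence $f(n)=f(n')$. Among $W$ consecutive integers, at most $s$ are divisible by some $p_i^{\nu_i}$. Reducing $Wt$ modulo $V$, we get
\begin{equation}\label{eq Phi}
\|\Phi\|_\infty\leq 2M^*(V+W)+2s,\qquad V+W\leq\exp(C_0N).
\end{equation}

Next we compute the Fourier coefficients of $\Phi$. As $\chi$ is primitive, we have $\sum_{n\bmod q_\chi}\chi(n)e(an/q_\chi)=\overline\chi(a)\tau(\chi)$ for every integer $a$, with $\tau(\chi)\neq0$. Therefore, for $j\in\ZZ$,
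\begin{align*}
\frac1W\sum_{n=1}^Wf_W(n)e(-jn/W)&=\sum_d\frac{h(d)}{d}\lim_{x\to\infty}\frac1x\sum_{n\leq x}\chi(n)e(-jdn/W)\\
&=\frac{\chi(-1)\tau(\chi)}{q_\chi}\sum_{d:\,P^N\mid jd}\frac{h(d)}{d}\,\overline\chi(jd/P^N).
\end{align*}
This vanishes at $j=0$. Integrating the definition of $\Phi$ term by term, we find for $j\neq0$ that
$$\widehat\Phi(j)=c\sum_{d:\,P^N\mid jd}h(d)\frac{\overline\chi(jd/P^N)}{jd/P^N},\qquad c=\frac{\chi(-1)\tau(\chi)}{2\pi i}.$$
Write $j=n\bp^{\bk}$ with $(n,P)=1$ and all $k_i\geq0$. Then
$$\widehat\Phi(j)=c\,\frac{b(n)}{n}\prod_{i=1}^sw_i(k_i),\qquad w_i(k)=\sum_{\nu\geq\max(0,N-k)}h(p_i^\nu)\Big(\frac{\overline\chi(p_i)}{p_i}\Big)^{\nu+k-N},$$
with the convention $0^0=1$. For $k\geq N$ we have $|w_i(k)|\leq4\cdot2^{N-k}$, and for $0\leq k<N$ we have
$$w_i(k)=\gamma_if(p_i)^{N-k},\qquad\gamma_i=\frac{1-\chi(p_i)\overline{f(p_i)}}{1-f(p_i)\overline\chi(p_i)/p_i}\neq0.$$
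Comparing Fourier coefficients, we obtain for almost every $y$
\begin{align*}
\Phi(y)-\widehat\Phi(0)&=c\sum_{k_1,\dots,k_s\geq0}B(\bp^{\bk}y)\prod_iw_i(k_i)\\
&=c\,\gamma_1\cdots\gamma_sf(P)^N\,\Sigma_NB(y)+O(N^{s-1}).
\end{align*}
The lemma follows from \eqref{eq Phi}.
\end{proof}

\subsection{Isolating one frequency}
We now replace $B$ by the function $e:y\mapsto e(y)$. We use M\"obius inversion, as Davenport \cite{dav37} did for the sawtooth function. To control the error we need Theorem 3 of Adleman, Pomerance and Rumely \cite{apr}: there is an absolute constant $c$ such that for every large $Z$ some positive integer $t$ satisfies
\begin{equation}\label{eq apr}
t\leq(\log Z)^{c\log\log\log Z},\qquad\prod_{\ell-1\mid t}\ell>Z.
\end{equation}

\begin{lemma}\label{lem frequency}
For all large $K$ and all $N\geq1$,
$$\|\Sigma_Ne\|_\infty\leq K\|\Sigma_NB\|_\infty+N^sK^{-2}.$$
\end{lemma}

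\begin{proof}
Fix a prime $\ell_0\equiv-1\pmod{8P}$. By quadratic reciprocity, every $p_i$ is a square modulo $\ell_0$, and $-1$ is not. Take $t$ from \eqref{eq apr} with $Z=PK^{18}$, and let $m$ be the least common multiple of $\ell_0$ and the primes $\ell\notin S$ with $\ell-1\mid t$. Let $H$ be the subgroup of $(\ZZ/m\ZZ)^\times$ generated by $S$. Then
$$m>K^{18},\qquad|H|\leq\ell_0t^s=K^{o(1)},\qquad-1\notin H.$$
With $J=K^6$, define
$$U\phi(y)=\sum_{j\leq J}\frac{\mu(j)b(j)}{j}\phi(jy),\qquad\Pi_n\phi(y)=\frac1m\sum_{a\bmod m}\phi\Big(y+\frac am\Big)e\Big(-\frac{na}m\Big),$$
and $\Pi=\sum_{n\in H}\Pi_n$. Both $U$ and $\Pi$ commute with $\phi(y)\mapsto\phi(p_iy)$; for $\Pi$ this is because $p_iH=H$. Hence, for large $K$,
\begin{equation}\label{eq commute}
\|\Sigma_N\Pi UB\|_\infty\leq|H|(1+\log J)\|\Sigma_NB\|_\infty\leq K\|\Sigma_NB\|_\infty.
\end{equation}

The function $G=UB$ has supremum and total variation $O(J)$, and for $n\neq0$
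$$\widehat G(n)=\frac{b(n)}{n}\sum_{j\mid n,\ j\leq J}\mu(j).$$
Thus $\widehat G(1)=1$, while $\widehat G(n)=0$ for $2\leq|n|\leq J$, and $|\widehat G(n)|\leq2|n|^{-1/2}\leq 2K^{-3}$ for $|n|>J$.

Represent each element of $H$ by an integer $n$ with $0<|n|\leq m/2$. If $|n|\leq\sqrt m$, then $e(-ny)\Pi_nG(y)$ is a Riemann sum for $\widehat G(n)$, with an integrand of variation $O(J|n|)$. So
$$\Pi_nG(y)=\widehat G(n)e(ny)+O(J/\sqrt m).$$
If $|n|>\sqrt m$, summation by parts gives $|1-e(n/m)|\,|\Pi_nG(y)|\ll J/m$, and so $\Pi_nG(y)\ll J/\sqrt m$. Since $J/\sqrt m\leq K^{-3}$, $1\in H$ and $-1\notin H$, it follows that
$$\Pi G(y)=e(y)+O(|H|K^{-3}).$$
The error is at most $K^{-2}$ for large $K$, and \eqref{eq commute} completes the proof.
\end{proof}

\subsection{The cost of a frequency}
For $\bb\in\TT^s$, let the \emph{cost} $\kappa(\bb)\in[1,\infty]$ be the infimum of $\sum_y|c_y|$ over all finite sums $g(n)=\sum_yc_ye(ny)$, with $y\in\TT$, such that
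$$g(\bp^{\bk})=e(\bb\cdot\bk)\qquad\text{for all }k_1,\dots,k_s\geq0.$$
Clearly $\kappa(\bm0)=1$. Multiplying two such sums shows that
\begin{equation}\label{eq submult}
\kappa(\bb+\bb')\leq\kappa(\bb)\kappa(\bb').
\end{equation}

\begin{lemma}\label{lem criterion}
Let $K$ be large and $N\geq K^3$. If some $\bb$ satisfies $\kappa(\bb)\leq K$ and $\|\bb-\bt\|\leq1/(6N)$, then
$$M^*(\exp(C_0N))\gg N^s/K^2.$$
\end{lemma}

\begin{proof}
For any $g$ as in the definition of $\kappa(\bb)$,
$$\sum_yc_y\,\Sigma_Ne(y)=\sum_{0\leq k_1,\dots,k_s<N}e((\bb-\bt)\cdot\bk),$$
and every term on the right has real part at least $1/2$. As $\Sigma_Ne$ is continuous, $\|\Sigma_Ne\|_\infty\geq N^s/(2K)$. Lemma \ref{lem frequency} gives $\|\Sigma_NB\|_\infty\geq N^s/(4K^2)$. We conclude by Lemma \ref{lem fourier}, since $N^{s-1}\leq N^s/K^3$.
\end{proof}

\section{The underlying periodic orbits}\label{sec orbits}

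We have to approximate an arbitrary $\bt$ very closely by a point of small cost. For a lattice $\Delta$, put
$$\kappa(\Delta)=\max_{\bb\in\Delta^\perp}\kappa(\bb).$$
By \eqref{eq submult}, $\kappa(\Delta_1\cap\Delta_2)\leq\kappa(\Delta_1)\kappa(\Delta_2)$. Our aim is a lattice of small cost with no short vector.

\subsection{A quantitative Kronecker theorem}
The next lemma is a standard application of the Fej\'er kernel.

\begin{lemma}\label{lem kronecker}
Let $G$ be a finite subgroup of $\TT^n$ and $T$ a positive integer. Suppose that no $\bk\in\ZZ^n$ with $0<|\bk|\leq T$ annihilates $G$. Then for every $\bm t\in\TT^n$ there is $\bm g\in G$ with $\|\bm g-\bm t\|\leq n/\sqrt{8T}$.
\end{lemma}

\begin{proof}
For a trigonometric polynomial of degree at most $T$ in each variable, the average over $G-\bm t$ equals the integral over $\TT^n$. The kernel $F(u)=T^{-1}(\sin\pi Tu/\sin\pi u)^2$ has degree $T-1$ and integral $1$, while $F(u)\sin^2\pi u$ has degree $T$ and integral $1/(2T)$. So the mean of $\sum_i\sin^2\pi u_i$ over $\bm u\in G-\bm t$, with weights $\prod_iF(u_i)$, equals $n/(2T)$. Since $|\sin\pi u|\geq2\|u\|$, some $\bm u\in G-\bm t$ has $\sum_i\|u_i\|^2\leq n/(8T)$. Now apply the Cauchy--Schwarz inequality.
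\end{proof}

\begin{lemma}\label{lem lattice criterion}
Let $K$ be large and $N\geq K^3$. Suppose that a lattice $\Delta$ has $\kappa(\Delta)\leq K$ and contains no $\bk$ with $0<|\bk|\leq N^3$. Then $M^*(\exp(C_0N))\gg N^s/K^2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem kronecker} gives $\bb\in\Delta^\perp$ with $\|\bb-\bt\|\leq s/\sqrt{8N^3}\leq1/(6N)$, so Lemma \ref{lem criterion} applies.
\end{proof}

\subsection{Orbits of prime length}
The following is a quantitative form of the equidistribution that underlies the study of Gaussian periods of fixed length; see Duke, Garcia and Lutz \cite{dgl}.

\begin{lemma}\label{lem orbit}
Let $q$ be an odd prime, and let $m>q^{7q}$ and $\zeta$ be integers with $1+\zeta+\dots+\zeta^{q-1}\equiv0\pmod m$. For every integer $c$ there is $y\in m^{-1}\ZZ/\ZZ$ such that
$$\Big\|\zeta^jy-\frac{cj}{q}\Big\|\leq\frac1{2q^2}\qquad\text{for all }j\geq0.$$
\end{lemma}

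\begin{proof}
Let $G=\{(y,\zeta y,\dots,\zeta^{q-2}y):y\in m^{-1}\ZZ/\ZZ\}\subset\TT^{q-1}$ and $T=q^6$. Suppose that $\bk=(k_0,\dots,k_{q-2})$ annihilates $G$, with $0<|\bk|\leq T$. The ring homomorphism $\ZZ[e(1/q)]\to\ZZ/m\ZZ$ that sends $e(1/q)$ to $\zeta$ then kills the non-zero element $\sum_jk_je(j/q)$. Hence it kills the norm of that element, which is a non-zero integer of absolute value at most $(qT)^{q-1}<m$. This is impossible.

Put $\varepsilon_j=\zeta^jy-cj/q\in\TT$. By Lemma \ref{lem kronecker} we can choose $y$ so that
$$\sum_{j=0}^{q-2}\|\varepsilon_j\|\leq\frac{q}{\sqrt{8q^6}}\leq\frac1{2q^2}.$$
As $q$ is odd, $\varepsilon_0+\dots+\varepsilon_{q-1}=-c(q-1)/2=0$ in $\TT$. So $\|\varepsilon_{q-1}\|$ obeys the same bound. Finally $\zeta^q\equiv1\pmod m$, so $\varepsilon_j$ has period $q$.
\end{proof}

\subsection{Adding orbits}
Let $\bk\in\ZZ^s$ be non-zero and let $r$ be a positive integer. We call an odd prime $q$ \emph{good for $(\bk,r)$} if there are at least $7q^{s+1}$ primes $\ell\notin S$ such that
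\begin{equation}\label{eq good}
\ell-1\mid qr\qquad\text{and}\qquad\bp^{r\bk}\not\equiv1\pmod\ell.
\end{equation}

The next lemma is the heart of the paper. Restricting the exponents to a sublattice, so that all terms point in the same direction, is also the idea behind Levin's lower bound for the discrepancy of the Halton sequence \cite{levin}. There the sublattice is fixed and no oscillating factor has to be matched.

\begin{lemma}\label{lem key}
Let $\mathcal Q$ be a non-empty set of primes $q\leq Q$ that are good for $(\bk,r)$. There is a lattice $\Delta$ such that:
\begin{enumerate}
\item[(a)] the order of $\bk$ in $\ZZ^s/\Delta$ is divisible by every $q\in\mathcal Q$;
\item[(b)] $\kappa(\Delta)\leq2r^sQ^{2s\log r}$;
\item[(c)] $\kappa(\Delta)\leq2m_0$ for every $m_0$ coprime to $P$ with $\Lambda(m_0)\subset r\ZZ^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in\mathcal Q$ and let $\ell\notin S$ satisfy \eqref{eq good}. Modulo $\ell$, each $p_i^r$ is a $q$th root of unity and $\bp^{r\bk}$ is a primitive one. Hence $\ell>q$, and
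$$p_i^r\equiv(\bp^{r\bk})^{v_i}\pmod\ell\qquad(1\leq i\leq s)$$
for some $\bm v\in(\ZZ/q\ZZ)^s$. At least $7q$ of these primes share the same $\bm v$. Let $m_q>q^{7q}$ be their product, and let $\zeta_q\equiv\bp^{r\bk}\pmod{m_q}$. Then $\zeta_q$ has order $q$, and $1+\zeta_q+\dots+\zeta_q^{q-1}\equiv0\pmod{m_q}$.

Let $\Gamma_q$ be the group of $\ba\in\ZZ^s$ for which $\bp^{\ba}$ is a power of $\zeta_q$ modulo $m_q$. By the choice of $m_q$, it contains $r\ZZ^s$. The relation
$$\bp^{\ba}\equiv\zeta_q^{\lambda_q(\ba)}\pmod{m_q}$$
defines a homomorphism $\lambda_q:\Gamma_q\to\ZZ/q\ZZ$ with kernel $\Lambda(m_q)$. We put
$$\Gamma=\bigcap_{q\in\mathcal Q}\Gamma_q\supset r\ZZ^s,\qquad\Delta=\bigcap_{q\in\mathcal Q}\Lambda(m_q).$$
Since $r\bk$ has order $q$ modulo $\Lambda(m_q)$, part (a) holds. For the other parts we show that
\begin{equation}\label{eq claim}
\kappa(\Delta)\leq2\,[\ZZ^s:\Lambda(m_0)]\qquad\text{whenever }(m_0,P)=1\text{ and }\Lambda(m_0)\subset\Gamma.
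\end{equation}

Let $\bb\in\Delta^\perp$. The maps $\lambda_q$ embed $\Gamma/\Delta$ in $\prod_{q}\ZZ/q\ZZ$, and every character of a subgroup extends to the whole group. So there are integers $c_q$ with
$$\bb\cdot\ba=\sum_{q\in\mathcal Q}\frac{c_q\lambda_q(\ba)}{q}\qquad(\ba\in\Gamma).$$
Let $y_q$ be given by Lemma \ref{lem orbit} for $m_q$, $\zeta_q$ and $c_q$, and put $y=\sum_qy_q$. Then
\begin{equation}\label{eq aligned}
\|\bp^{\ba}y-\bb\cdot\ba\|\leq\sum_{q\in\mathcal Q}\frac1{2q^2}<\frac16\qquad(\ba\in\Gamma).
\end{equation}
The function
$$g_0(n)=\frac1{m_0}\sum_{j\bmod m_0}e\Big(-\frac j{m_0}\Big)e\Big(n\Big(y+\frac j{m_0}\Big)\Big)$$
equals $e(ny)$ when $n\equiv1\pmod{m_0}$ and vanishes otherwise. It has period $m=m_0\prod_qm_q$. As $\Lambda(m)\subset\Delta$, we may define
$$g_1(n)=\frac1{[\ZZ^s:\Lambda(m)]}\sum_{\ba\in\ZZ^s/\Lambda(m)}e(-\bb\cdot\ba)\,g_0(\bp^{\ba}n).$$
This is a finite sum of exponentials in $n$, and the absolute values of its coefficients add up to at most $1$. Shifting the summation variable gives $g_1(\bp^{\ba})=e(\bb\cdot\ba)g_1(1)$ for all $\ba$. Only the $\ba\in\Lambda(m_0)\subset\Gamma$ contribute to $g_1(1)$, and by \eqref{eq aligned} each of their terms has real part at least $1/2$. Thus
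$$|g_1(1)|\geq\frac1{2[\ZZ^s:\Lambda(m_0)]},$$
and $g=g_1/g_1(1)$ proves \eqref{eq claim}.

Part (c) follows because $[\ZZ^s:\Lambda(m_0)]\leq m_0$. For (b), note that $\Gamma$ has index at most $r^s$. If we intersect the $\Gamma_q$ one at a time, each strict decrease at least doubles the index. So $\Gamma=\bigcap_{q\in\mathcal Q_0}\Gamma_q$ for some $\mathcal Q_0\subset\mathcal Q$ with $|\mathcal Q_0|\leq2s\log r$. Let $m_0$ be the least common multiple of the $m_q$ with $q\in\mathcal Q_0$. Then $\Lambda(m_0)$ is the common kernel in $\Gamma$ of the $\lambda_q$ with $q\in\mathcal Q_0$. Its index in $\ZZ^s$ is at most $r^sQ^{|\mathcal Q_0|}$, and \eqref{eq claim} gives (b).
\end{proof}

\subsection{Removing all short vectors}
Lemma \ref{lem key} deals with one vector at a time. Because it gives that vector a very large order, a bounded number of applications is enough.

\begin{lemma}\label{lem iteration}
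Let $1\leq X_0\leq\dots\leq X_s$. Suppose that for each $0\leq i\leq s$ and each $\bk$ with $0<|\bk|\leq X_i$, there is a lattice of cost at most $K_i$ modulo which $\bk$ has order greater than $s!X_s^s$. Then, for some $1\leq i\leq s$, there is a lattice of cost at most $K_0\cdots K_{i-1}$ that contains no $\bk$ with $0<|\bk|\leq X_i$.
\end{lemma}

\begin{proof}
Suppose not. For $i=0,\dots,s$ in turn, choose $\bk_i\in\Delta_0\cap\dots\cap\Delta_{i-1}$ with $0<|\bk_i|\leq X_i$, and let $\Delta_i$ be the lattice that the hypothesis attaches to $\bk_i$. For $i=0$ the intersection means $\ZZ^s$. For $i\geq1$ the choice is possible because the intersection has cost at most $K_0\cdots K_{i-1}$.

These $s+1$ vectors are linearly dependent. By Cramer's rule there is a non-trivial relation $\sum_ia_i\bk_i=\bm0$ with integers $|a_i|\leq s!X_s^s$. If $i$ is the least index with $a_i\neq0$, then $a_i\bk_i=-\sum_{j>i}a_j\bk_j\in\Delta_i$. This contradicts the choice of $\Delta_i$.
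\end{proof}

\section{Shifted primes with a common multiple}\label{sec primes}

\subsection{Results on the distribution of primes}
For a Dirichlet character $\psi$, put $\vartheta(v,\psi)=\sum_{\ell\leq v}\psi(\ell)\log\ell$, and let $\vartheta(v)=\sum_{\ell\leq v}\log\ell$. A star restricts a sum to primitive characters. We use three known estimates, all with absolute constants.

The first is Gallagher's prime number theorem \cite[Theorem 7]{gallagher}, in the form given in \cite[Lemma 4.3]{mv}. There are $c_1,c_2>0$, and for each $R$ at most one exceptional non-principal primitive character $\psi_R$, such that whenever $\exp(\sqrt{\log v})\leq R\leq v^{c_1}$,
\begin{equation}\label{eq gallagher}
|\vartheta(v)-v|+\sum_{1<d\leq R}\ \sideset{}{^*}\sum_{\substack{\psi\bmod d\\ \psi\neq\psi_R}}|\vartheta(v,\psi)|\ll v\exp\Big(-c_2\frac{\log v}{\log R}\Big).
\end{equation}

The second is Vaughan's mean value theorem \cite[Chapter 28]{davenport}. For $V\geq2$ and $R\geq1$,
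\begin{equation}\label{eq vaughan}
\sum_{d\leq R}\frac d{\varphi(d)}\ \sideset{}{^*}\sum_{\psi\bmod d}\max_{v\leq V}|\vartheta(v,\psi)|\ll(V+V^{5/6}R+V^{1/2}R^2)(\log VR)^4.
\end{equation}
It is usually stated with the higher prime powers included; they contribute $O(V^{1/2}R^2)$.

The third is the upper bound sieve \cite[Theorem 2.2]{hr}. Let $z\leq J$, and for each $p\leq z$ remove $\omega(p)\leq\min(2,p-1)$ residue classes modulo $p$. The number of positive integers $j\leq J$ that remain is
\begin{equation}\label{eq sieve}
\ll J\prod_{p\leq z}\Big(1-\frac{\omega(p)}p\Big).
\end{equation}

\subsection{Finding good primes}
The first condition in \eqref{eq good} will come from the pigeonhole argument of Prachar \cite{prachar}, as developed in \cite{apr,agp}. For the second we use the elementary fact, familiar from Hooley \cite{hooley}, that a given rational number rarely has order much below $\sqrt\ell$ modulo $\ell$. To exploit this we need control of a divisor of $\ell-1$ that exceeds $\sqrt\ell$, which is beyond the range of \eqref{eq vaughan}. The sieve supplies the missing factor, in the spirit of Erd\H{o}s \cite{erdos}.

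\begin{lemma}\label{lem primes}
There is $D\geq2$, depending only on $s$, with the following property. Let $E\geq1$, let $X$ be large in terms of $E$ and $S$, and let $0<|\bk|\leq X$. Then there is a positive integer $r$ with $\log r\leq(\log X)^D$ such that at least $(\log X)^E$ primes $q\leq X^D$ are good for $(\bk,r)$.
\end{lemma}

\begin{proof}
Let $C_1>3$ be an absolute constant, chosen in Step 2. Put $D_0=6C_1(s+2)+1$ and $D=D_0+1$. Fix $\delta>0$, smaller than a suitable absolute constant, with $C_1\delta\leq1/4$ and $2/\delta>E+D+4$. Set
$$x=X^{1/\delta},\qquad Y=(\log x)^{2/\delta},\qquad u=\Big\lfloor\Big(\frac12-\delta\Big)\frac{\log x}{\log Y}\Big\rfloor,\qquad J=\lfloor x^{1/2+\delta}\rfloor.$$
Let $\mathcal R$ be the set of primes in $(Y,2Y]$. If $\psi_X$ exists, fix a prime factor of its conductor and exclude it from $\mathcal R$. Let $\mathcal N_w$ be the set of products of $w$ distinct elements of $\mathcal R$, and $\mathcal N=\mathcal N_u$.

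Uniformly for $n\in\mathcal N$ we have $n=x^{1/2-\delta+o(1)}$ and $n/\varphi(n)=1+o(1)$. By the prime number theorem,
\begin{equation}\label{eq ratio}
\frac{|\mathcal N_u|}{|\mathcal N_{u-1}|}=\frac{|\mathcal R|-u+1}{u}\geq\frac Y{\log x}=Y^{1-\delta/2}.
\end{equation}
Hence $|\mathcal N|\geq(|\mathcal R|/u)^u\geq Y^{u(1-\delta/2)}$, and so
\begin{equation}\label{eq size}
|\mathcal N|J\geq x^{1-\delta/2}.
\end{equation}

\smallskip
\noindent\emph{Step 1: many primes $nj+1$.} For $n\in\mathcal N$ we have $nJ=x^{1+o(1)}$ and
$$\sum_{\substack{\ell\leq nJ\\ \ell\equiv1\ (n)}}\log\ell=\frac1{\varphi(n)}\sum_{d\mid n}\ \sideset{}{^*}\sum_{\psi\bmod d}\vartheta(nJ,\psi)+O(\log x).$$
The character $\psi_X$ does not occur here. Since $\delta$ is small, \eqref{eq gallagher} with $R=X$ shows that the terms with $d\leq X$ contribute at least $3J/4$.

We sum the other terms over $n\in\mathcal N$, using $\sum_{n\leq x,\ d\mid n}1/\varphi(n)\ll(\log x)/\varphi(d)$, and apply \eqref{eq vaughan} on dyadic ranges of $d$. Their total is at most
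$$x^{o(1)}\big(x/X+x^{5/6}+x^{1/2}x^{1/2-\delta}\big)=x^{1-\delta+o(1)},$$
which is $o(|\mathcal N|J)$ by \eqref{eq size}. So there are at least $|\mathcal N|J/(3\log x)$ pairs $(n,j)$ with $n\in\mathcal N$, $1\leq j\leq J$ and $\ell=nj+1$ prime. These primes exceed $x^{1/4}$, and in particular lie outside $S$.

\smallskip
\noindent\emph{Step 2: an extra prime factor.} Fix $n\in\mathcal N$. For each $p\leq x^{1/4}$ with $p\nmid n$, remove the class of $j$ on which $p\mid nj+1$. For $X^3<p\leq X^{C_1}$, remove also the class $0$. By \eqref{eq sieve} and Mertens' theorem, the number of $j\leq J$ such that $nj+1$ is prime and $j$ has no prime factor in $(X^3,X^{C_1}]$ is
$$\ll\frac n{\varphi(n)}\cdot\frac J{C_1\log x},$$
with an absolute constant. Choose $C_1$ so that this number is at most $J/(12\log x)$. Then in at least $|\mathcal N|J/(4\log x)$ of our pairs, $j$ has a prime factor in $(X^3,X^{C_1}]$. We keep only these pairs, and let $q_j$ be the least such factor.

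\smallskip
\noindent\emph{Step 3: the order of $\bp^{\bk}$.} Write $o_\ell$ for the order of $\bp^{\bk}$ modulo $\ell=nj+1$. If $o_\ell$ is coprime to $nq_j$, then it divides $j/q_j$, so $o_\ell\leq J/X^3$. For $i\geq1$, the numerator of $\bp^{i\bk}-1$ is non-zero and at most $P^{iX}$ in absolute value, so it has $O(iX)$ prime factors. The number of primes with $o_\ell\leq J/X^3$ is therefore
$$\ll X(J/X^3)^2\leq x^{1-3\delta}.$$
By the divisor bound, each of them arises from at most $x^{o(1)}$ pairs. In view of \eqref{eq size}, there remain at least $|\mathcal N|J/(5\log x)$ pairs in which $o_\ell$ is divisible by $q_j$ or by a prime factor of $n$.

\smallskip
\noindent\emph{Step 4: fixing the cofactor.} We claim that there are $w\in\{u-1,u\}$, $Q\in[Y,X^{C_1}]$, $j_0\leq J$, and a set $\mathcal E$ of at least $|\mathcal N_w|Q/(\log x)^3$ pairs $(n,q)$ such that
$$n\in\mathcal N_w,\qquad Q<q\leq2Q,\qquad\ell=nqj_0+1\text{ is a prime outside }S,\qquad q\mid o_\ell.$$

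Suppose first that $q_j\mid o_\ell$ for at least half of the pairs from Step 3. Cover $(X^3,X^{C_1}]$ by at most $\log x$ intervals $(Q,2Q]$ with $X^3\leq Q\leq X^{C_1}$, and take the one that contains $q_j$ most often. For these pairs $j/q_j$ takes at most $J/Q$ values; let $j_0$ be the most frequent. This leaves at least $|\mathcal N_u|Q/(10(\log x)^2)$ pairs $(n,q_j)$, and the claim holds with $w=u$.

Otherwise there is a value $j=j_0$ for which at least $|\mathcal N_u|/(10\log x)$ integers $n$ have a prime factor $q$ dividing $o_\ell$. By \eqref{eq ratio}, the pairs $(n/q,q)$ prove the claim with $w=u-1$ and $Q=Y$.

\smallskip
\noindent\emph{Step 5: a common multiple.} Let $t=\lceil(\log x)^{D_0}\rceil$, so that $w\leq t\leq|\mathcal R|$, and put $A=\binom tw$. Let $L$ be the product of a uniformly random $t$-element subset of $\mathcal R$. A given $n\in\mathcal N_w$ divides $L$ with probability $A/|\mathcal N_w|$. So we can fix $L$ such that at least $AQ/(\log x)^3$ pairs of $\mathcal E$ have $n\mid L$.

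At most $Q$ primes $q$ occur in these pairs, each at most $A$ times. Hence at least $Q/(2(\log x)^3)$ of them occur at least $A/(2(\log x)^3)$ times. Since $w\leq\log x$ and $Y^w\geq x^{1/3}$,
$$A\geq(t/w)^w\geq(\log x)^{(D_0-1)w}=Y^{w\delta(D_0-1)/2}\geq X^{(D_0-1)/6}=X^{C_1(s+2)}.$$
As $q\leq2X^{C_1}$, each of these primes $q$ occurs at least $7q^{s+1}$ times.

Put $r=Lj_0$. Then $\log r\leq t\log(2Y)+\log x\leq(\log X)^D$. Discard the primes $q$ that divide $r$; there are at most $2\log r$ of them. For each remaining $q$, the primes $\ell=nqj_0+1$ are distinct and satisfy $\ell-1\mid qr$. Also $\bp^{r\bk}\not\equiv1\pmod\ell$, because $q\mid o_\ell$ and $q\nmid r$. So these $q$ are good for $(\bk,r)$. They are at most $X^D$, and their number is at least
$$\frac Y{2(\log x)^3}-2(\log X)^D\geq(\log X)^E.\qedhere$$
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
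We may assume that $\epsilon<1$. Put $A=2(D+2)/\epsilon$ and $E=A^s+1$; here it matters that $D$ does not depend on $E$. Let $X_0$ be large, and define $X_1,\dots,X_s$ by $\log X_{i+1}=(\log X_i)^A$.

Let $0<|\bk|\leq X_i$. By Lemma \ref{lem primes} and parts (a) and (b) of Lemma \ref{lem key}, there is a lattice of cost at most $K_i=\exp((\log X_i)^{D+2})$ modulo which $\bk$ has order at least
$$\exp((\log X_i)^E)\geq\exp((\log X_0)^{A^s+1})=X_s^{\log X_0}>s!X_s^s.$$
Lemma \ref{lem iteration} now gives an index $1\leq i\leq s$ and a lattice that contains no $\bk$ with $0<|\bk|\leq X_i$ and has cost at most
$$K=\exp\big(s(\log X_{i-1})^{D+2}\big)=\exp\big(s(\log X_i)^{\epsilon/2}\big).$$
Apply Lemma \ref{lem lattice criterion} with $N=\lfloor X_i^{1/3}\rfloor$, and put $x=\exp(C_0N)$. Since $\log X_i\ll\log\log x$, we get for large $X_0$
$$M^*(x)\geq(\log x)^s\exp(-(\log\log x)^\epsilon).$$
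Letting $X_0\to\infty$, we obtain this for arbitrarily large $x$. The right side is eventually increasing and tends to infinity. So the same inequality holds for $|M(x)|$ along an unbounded sequence.
\end{proof}

\section{A bound at every scale}\label{sec conditional}

\subsection{Power residues}
Let $F$ be a Galois number field of degree $d$ and discriminant $D_F$, whose zeta function has no zero with real part greater than $1-\eta\geq1/2$. The explicit formula and the zero count of Lagarias and Odlyzko \cite[Theorem 7.1 and Lemma 5.4]{lo}, with the zeros truncated at height $v\geq2$, give
\begin{equation}\label{eq split}
\sum_{\substack{\ell\leq v\\ \ell\text{ splits completely in }F}}\log\ell=\frac vd+O\big(v^{1-\eta}(\log v)^2(d+\log|D_F|)\big).
\end{equation}

\begin{lemma}\label{lem kummer}
Assume Hypothesis Z. There is $C_2\geq1$ with the following property. Let $n$ be odd, $q\mid n$, $\bk\notin q\ZZ^s$ and $v\geq n^{C_2}$. Then there are at least $v/(10n\log v)$ primes $\ell\leq v$ outside $S$ such that $\ell\equiv1\pmod n$, $\ell\equiv3\pmod4$, and $\bp^{\bk}$ is not a $q$th power modulo $\ell$.
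\end{lemma}

\begin{proof}
We may assume that $0\leq k_i<q$ for all $i$. Then $a=\bp^{\bk}\leq P^q$ is an integer and is not a $q$th power. Since $q$ is odd, no $q$th root of $a$ lies in an abelian field. So the fields
$$\QQ(e(1/n)),\qquad\QQ(e(1/(4n))),\qquad\QQ(e(1/n),a^{1/q})$$
have degrees $\varphi(n)$, $2\varphi(n)$ and $q\varphi(n)$. Each has $\log|D_F|\ll n^3$; for the last one, use that the discriminant of $\QQ(a^{1/q})$ divides $q^qa^{q-1}$.

A prime $\ell\notin S$ that splits completely in the first field, but in neither of the others, has the required properties. By \eqref{eq split}, the sum of $\log\ell$ over such primes up to $v$ is at least
$$\Big(1-\frac12-\frac13\Big)\frac v{\varphi(n)}-O\big(n^3v^{1-\eta}(\log v)^2\big)\geq\frac v{10n},$$
provided that $C_2$ is large enough.
\end{proof}

We will use the following fact. If $q\mid\ell-1$ and a unit is not a $q$th power modulo $\ell$, then its order is divisible by the full power of $q$ that divides $\ell-1$.

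\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm second}]
Let $N=\lfloor(\log x)/C_0\rfloor$ and $Q=(\log N)^2$. Let $L$ be the product of the first $t$ odd primes, where $t$ is least with $2^t\geq Q^{s+2}$, and let $J=\lceil(2QL)^{C_2}\rceil$. Then
$$\log(LJ)\ll\log Q\log\log Q.$$

Fix $\bk$ with $0<|\bk|\leq N^3$. At least $Q/(2\log Q)$ primes $q\in(Q,2Q]$ satisfy $\bk\notin q\ZZ^s$. For each of them and each $d\mid L$, apply Lemma \ref{lem kummer} with $n=dq$ and $v=nJ$. We get at least $J/(20\log J)$ integers $j\leq J$, all congruent to $2$ modulo $4$, such that $\ell=dqj+1$ is a prime outside $S$ and $q$ divides the order of $\bp^{\bk}$ modulo $\ell$.

So one value $j_0\equiv2\pmod4$ serves at least $2^tQ/(\log Q)^3$ pairs $(d,q)$. As in Step 5 above, at least $Q/(2(\log Q)^3)$ primes $q$ occur in at least $2^t/(2(\log Q)^3)\geq7q^{s+1}$ of these pairs. Put $r=Lj_0$ and discard the $q$ that divide $r$. At least $Q^{3/4}$ primes remain, and they are good for $(\bk,r)$. Lemma \ref{lem key} gives a lattice $\Delta$ modulo which $\bk$ has order at least
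$$\exp((\log N)^{3/2})>s!N^{3s}.$$

To bound $\kappa(\Delta)$ we use part (c) of that lemma. Let $p^\nu$ be the exact power of an odd prime $p$ dividing $r$. By repeated use of Lemma \ref{lem kummer} with $n=p^\nu$, we find at most $s$ primes $\ell\equiv1\pmod{p^\nu}$, outside $S$ and at most $p^{\nu C_2}$, such that $\bp^{\ba}$ is a $p$th power modulo all of them only if $\ba\in p\ZZ^s$. Indeed, each new prime can be chosen to lower the dimension of the space of such $\ba$ modulo $p$.

If $\ba\notin p^\nu\ZZ^s$, write $\ba=p^i\ba'$ with $i<\nu$ and $\ba'\notin p\ZZ^s$. Modulo one of our primes $\ell$, the order of $\bp^{\ba'}$ is divisible by $p^\nu$, and so $\ba\notin\Lambda(\ell)$.

The prime $2$ divides $r$ exactly once. For it we use $s$ fixed odd primes outside $S$, chosen so that $p_i$ is the only quadratic non-residue in $S$ modulo the $i$th one. They exist by quadratic reciprocity and Dirichlet's theorem.

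The least common multiple $m_0$ of all these primes satisfies $\Lambda(m_0)\subset r\ZZ^s$ and $m_0\ll r^{sC_2}$. Therefore
$$\kappa(\Delta)\leq2m_0\leq\exp(O(\log Q\log\log Q)).$$
Lemma \ref{lem iteration} with $X_0=\dots=X_s=N^3$, followed by Lemma \ref{lem lattice criterion}, now gives
$$M^*(x)\gg N^s\exp(-O(\log Q\log\log Q)).$$
Since $\log Q\sim2\log\log\log x$, this is the required bound.
\end{proof}

\subsection{On the remaining factor}\label{sec remark}
To obtain the exact conjecture from Lemma \ref{lem criterion}, one would need points $\bb\to\bt$ of bounded cost. Suppose that such points exist, with $s\geq2$ and $\theta_1$ irrational. A weak-$*$ limit of the measures $\sum_yc_y\delta_y$ is then a finite complex measure $\rho$ on $\TT$ with
$$\int e(\bp^{\bk}y)\,d\rho(y)=e(\bt\cdot\bk)\qquad(k_1,\dots,k_s\geq0).$$
Average the twisted images $e(-\bt\cdot\bk)(\bp^{\bk})_*\rho$ over large cubes and pass to a limit. This lets us assume also that $(p_i)_*\rho=e(\theta_i)\rho$ for all $i$.

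Then $|\rho|\leq(p_i)_*|\rho|$, and the two measures have the same mass, so $|\rho|$ is invariant under every $p_i$. An atom of $|\rho|$ would be periodic under multiplication by $p_1$, say with period $t$, and this would force $e(t\theta_1)=1$. So $|\rho|$ has no atoms. By the Riemann--Lebesgue lemma it is not a multiple of Lebesgue measure. Furstenberg's $\times p,\times q$ conjecture, which grew out of \cite{furstenberg}, says that no such measure exists. We therefore do not expect the costs to be bounded.

\end{document}
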